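\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Submodularity of the Finite Free Convolution at Interior Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leake and Ryder proved that the largest root of a real-rooted polynomial is submodular under the finite free additive convolution. We extend their theorem to every root: for all real-rooted $p,q,r$ of degree $n$,
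\[
\lambda_{j+k-1}(p\boxplus q\boxplus r)+\lambda_{j+k-1}(r)\le\lambda_j(p\boxplus r)+\lambda_k(q\boxplus r).
\]
In large degree, neither index on the left can be lowered. This proves the Weyl case of their conjectured three-polynomial Horn inequalities. For sums of roots we obtain three partial results: majorization when $p$ and $q$ come from the Laguerre--P\'olya class, majorization up to $o(n)$ in general, and all of Horn's inequalities for the heat flow. We also give counterexamples to the other three conjectures that they left open.
\end{abstract}

\section*{Introduction}

Every constant coefficient differential operator which preserves real-rootedness in degree $n$ is convolution with a real-rooted polynomial. The convolution in question was studied by Walsh \cite{walsh} and is now called the finite free additive convolution. Bounds on its roots therefore describe how all such operators move roots.

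The largest root is the best understood. Schur \cite{schur} showed that the largest roots of the successive derivatives of a polynomial form a concave sequence. Marcus, Spielman, and Srivastava \cite{mss} proved a bound involving the operators $1-\alpha D$, which they used to construct Ramanujan graphs. Leake and Ryder \cite{lr} recognized that bound as a submodularity inequality and extended it to all differential operators preserving real-rootedness. They conjectured that each of Horn's eigenvalue inequalities has a submodular version.

Recent work has concerned quantities that involve all of the roots at once. Garza-Vargas, Srivastava, and Stier \cite{gss} proved the finite free Stam and entropy power inequalities, with equality cases determined there and by Hashemi and Hyun \cite{hh}. Kunisky, Spielman, and Yu \cite{ksy} derived a monotonicity inequality for the convolution from a bound on permanents. As far as we know, the submodularity theorem itself has not been improved.

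Here we prove the submodular version of all of Weyl's inequalities, for arbitrary real-rooted polynomials, and we show that the indices are optimal. The proof uses a variant of the pinching argument of \cite{mss,lr} three times. Two applications reduce the problem to an interior-root version of Schur's theorem, and the third reduces that to a symmetry of Jacobi polynomials. We do not prove the whole conjecture. For inequalities involving sums of several roots, our results either restrict two of the three polynomials or carry an error term.

\section{The Additive Convolution and Its Roots}

Let $D=\frac{d}{dx}$. For polynomials $p,q$ of degree at most $n$, define:
\[
(p\boxplus q)(x)=\frac1{n!}\sum_{t=0}^n D^tp(x)\,D^{n-t}q(0).
\]
We write $\lambda(f)=(\lambda_1(f)\ge\lambda_2(f)\ge\cdots)$ for the roots of a real-rooted $f$, and $\sigma_d(f)$ for the sum of the $d$ largest. We set $\lambda_a(f)=+\infty$ for $a\le0$. For $a\ge1$ we set $\lambda_a(f)=-\infty$ if $a>\deg f$ or $f=0$. Rolle's theorem says that $\lambda_{a+1}(f)\le\lambda_a(Df)\le\lambda_a(f)$. The following facts are standard.

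\begin{proposition}\label{prop:basic}
Let $f,g,h$ be real-rooted of degree at most $n$.
\begin{enumerate}
\item The operation $\boxplus$ is bilinear, commutative, and associative, and it commutes with shifts and with $D$. The polynomial $x^{n-m}\boxplus f$ is a positive multiple of $D^mf$.
\item If $\deg f+\deg h\ge n$, then $f\boxplus h$ is real-rooted of degree $\deg f+\deg h-n$.
\item (Monotonicity) If $\deg f=\deg g$ and $\lambda(f)\le\lambda(g)$ entrywise, then $\lambda(f\boxplus h)\le\lambda(g\boxplus h)$. In particular, if $f,h$ have degree $n$, then $\lambda_n(h)\le\lambda_a(f\boxplus h)-\lambda_a(f)\le\lambda_1(h)$ for $1\le a\le n$.
\item If $\deg f=n$ and $h$ has simple roots, then $f\boxplus h$ has simple roots.
\end{enumerate}
\end{proposition}

For (1) and (2) see \cite{walsh,mss}. Property (3) follows from preservation of interlacing \cite[Lemma 4.1]{lr} by moving one root at a time. For (4), convolution with $f$ is a linear bijection on the polynomials of degree at most $\deg h$, so it preserves the interior of the set of real-rooted ones.

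We will often send roots to infinity, and the next lemma keeps track of the indices.

\begin{lemma}\label{lem:limit}
Let $f_\nu$ be real-rooted of degree $n$. Suppose that each $\lambda_a(f_\nu)$, $1\le a\le n$, converges in $[-\infty,\infty]$, and that exactly $s$ of them tend to $+\infty$. Let $f$ be the monic polynomial whose roots are the finite limits.
\begin{enumerate}
\item If $h$ is real-rooted of degree $n$, then $\lambda_a(f_\nu\boxplus h)\to\lambda_{a-s}(f\boxplus h)$.
\item If $t\le\deg f$ or $s=0$, then $\lambda_a(D^tf_\nu)\to\lambda_{a-s}(D^tf)$.
\item If $D^{M-1}f_\nu$ and $D^Mf_\nu$ each have a root which stays bounded, then $\deg f>M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suitable multiples of $f_\nu$ converge to $f$. By Hurwitz's theorem, $n-\deg f$ roots of $f_\nu\boxplus h$ escape to infinity and the others converge to the roots of $f\boxplus h$. The same holds for $D^tf_\nu$ when $t\le\deg f$. By monotonicity in the first case and Rolle's theorem in the second, at most $s$ roots escape to $+\infty$ and at most $n-\deg f-s$ escape to $-\infty$. If $s=0$ and $t>\deg f$, then $\lambda_1(D^tf_\nu)\le\lambda_1(D^{\deg f}f_\nu)\to-\infty$. This proves (1) and (2).

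For (3), pass to a subsequence along which all roots of all derivatives converge, and let $N_t$ count the finite limits for $D^tf_\nu$. By (2), $N_t\ge1$ implies $N_{t+1}=N_t-1$. By Rolle's theorem, $N_{t+1}\ge2$ implies $N_t\ge1$. The hypothesis gives $N_{M-1}=N_M+1\ge2$, and descending induction gives $N_0=N_M+M>M$.
\end{proof}

\subsection{The Main Result}

Our starting point is the following theorem.

\begin{theorem}[{\cite[Theorem 1.10]{lr}}]\label{thm:lr}
For real-rooted $p,q,r$ of degree $n$:
\[
\lambda_1(p\boxplus q\boxplus r)+\lambda_1(r)\le\lambda_1(p\boxplus r)+\lambda_1(q\boxplus r).
\]
\end{theorem}

For interior roots, Leake and Ryder used hyperbolic polynomials to obtain the two-polynomial Weyl inequalities $\lambda_{j+k-1}(p\boxplus q)\le\lambda_j(p)+\lambda_k(q)$. That method transfers inequalities from Hermitian matrices, for which submodularity fails. Our main result contains both statements, as the cases $j=k=1$ and $r=x^n$.

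\begin{theorem}\label{thm:main}
Let $p,q,r$ be real-rooted of degree $n$, and let $j,k\ge1$ satisfy $j+k-1\le n$. Then:
\[
\lambda_{j+k-1}(p\boxplus q\boxplus r)+\lambda_{j+k-1}(r)\le\lambda_j(p\boxplus r)+\lambda_k(q\boxplus r).
\]
\end{theorem}

The proof is in \S\ref{sect:proof}, and it does not use Theorem \ref{thm:lr}.

\subsection{Sums of Roots}

For sums of roots we have three results, all proved in \S\ref{sect:sums}. Recall that the \emph{Laguerre--P\'olya class} consists of the locally uniform limits of real-rooted polynomials. If $\varphi$ is in this class, then $\varphi(D)$ preserves real-rootedness in every degree, and it acts as convolution with $\varphi(D)x^n$. These operators are known to preserve the majorization order $\prec$ on roots \cite{borcea,bb}. They are also submodular for it.

\begin{theorem}\label{thm:lp}
Let $p=\varphi(D)x^n$ and $q=\psi(D)x^n$, where $\varphi,\psi$ are in the Laguerre--P\'olya class and $\varphi(0)=\psi(0)=1$. For every real-rooted $r$ of degree $n$:
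\[
\lambda(p\boxplus q\boxplus r)+\lambda(r)\prec\lambda(p\boxplus r)+\lambda(q\boxplus r).
\]
\end{theorem}

For arbitrary $p$ and $q$, the same relation holds to leading order.

\begin{theorem}\label{thm:asymp}
There is a sequence $\varepsilon_n\to0$ such that, for all $p,q,r$ of degree $n$ with all roots in $[-1,1]$ and all $1\le d\le n$:
\[
\sigma_d(p\boxplus q\boxplus r)+\sigma_d(r)\le\sigma_d(p\boxplus r)+\sigma_d(q\boxplus r)+\varepsilon_nn.
\]
\end{theorem}

When $p$ and $q$ are Hermite polynomials, we obtain all of Horn's inequalities.

\begin{theorem}\label{thm:heat}
Let $p=e^{-aD^2/2}x^n$ and $q=e^{-bD^2/2}x^n$ with $a,b\ge0$, and let $r$ be real-rooted of degree $n$. There are Hermitian matrices $A,B$ with spectra $\lambda(p\boxplus r)$ and $\lambda(q\boxplus r)$ such that $A+B$ has spectrum $\lambda(p\boxplus q\boxplus r)+\lambda(r)$.
\end{theorem}

\section{Sharpness and the Conjectures of Leake and Ryder}

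For $I\subset[n]$ write $\lambda_I=\sum_{i\in I}\lambda_i$. Following \cite{lr}, we call $(I,J,K)$ a \emph{Horn triple} if $\lambda_I(A+B)\le\lambda_J(A)+\lambda_K(B)$ for all Hermitian $n\times n$ matrices $A,B$. We call $(I,L,J,K)$ \emph{valid} in degree $n$ if all real-rooted $p,q,r$ of degree $n$ satisfy:
\[
\lambda_I(p\boxplus q\boxplus r)+\lambda_L(r)\le\lambda_J(p\boxplus r)+\lambda_K(q\boxplus r).
\]
Singletons are written without braces.

\begin{conjecture}[{\cite[Conjecture 2.3]{lr}}]\label{conj:horn}
If $(I,J,K)$ is a Horn triple, then $(I,I,J,K)$ is valid.
\end{conjecture}

\begin{corollary}
Conjecture \ref{conj:horn} holds when $|I|=1$ or $|I|=n-1$. In particular it holds for $n\le3$.
\end{corollary}
\begin{proof}
The sets in a Horn triple have equal size, and $(i,j,k)$ is a Horn triple exactly when $i\ge j+k-1$. So Theorem \ref{thm:main} gives the case $|I|=1$. For $|I|=n$ both inequalities are identities. Subtracting from these identities and replacing $x$ by $-x$ turns the case $|I|=n-1$ into the case $|I|=1$.
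\end{proof}

Leake and Ryder also asked how far the index on $r$ can be lowered. We determine the inequalities between single roots that hold regardless of degree.

\begin{theorem}\label{thm:sharp}
Fix positive integers $i,l,j,k$. If $\min(i,l)\ge j+k-1$, then $(i,l,j,k)$ is valid in every degree $n\ge\max(i,l)$. Otherwise it is invalid for all sufficiently large $n$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{thm:main}.

Suppose $i\le j+k-2$. Take $r=x^n$, $p=(x-1)^{j-1}x^{n-j+1}$, and $q=(x-1)^{k-1}x^{n-k+1}$. The roots of $p\boxplus q$ are nonnegative, and its coefficient of $x^{n-j-k+2}$ is nonzero. Hence $\lambda_i(p\boxplus q)>0$, while the other three terms vanish.

Suppose $l\le j+k-2$. Increasing $l$ weakens the inequality, so we may assume $l=j+k-2$, and also $j\ge k$. Take $m=\lfloor(n-i)/2\rfloor$, $r=x^l(x+1)^{n-l}$, and $p=q=x^{n-m}(1+x/T)^m$. As $T\to\infty$ all roots stay bounded above, so validity would imply:
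\begin{equation}\label{eq:test}
-1\le\lambda_i(D^{2m}r)+\lambda_l(r)\le\lambda_j(D^mr)+\lambda_k(D^mr).
\end{equation}
If $k=1$, then $\lambda_j(D^mr)=-1$, and $\lambda_1(D^mr)<0$ once $m\ge l$. This contradicts \eqref{eq:test}.

If $k\ge2$, then $j,k\le l$. By the Leibniz rule, $D^mr$ is a multiple of $(x+1)^{n-m-l}P(2x+1)$, where $P$ is the Jacobi polynomial $P_l^{(m-l,\,n-m-l)}$. It satisfies:
\[
(1-\xi^2)P''+\big(n-2m-(n-2l+2)\xi\big)P'+l(n-l+1)P=0.
\]
Since $n-2m$ is bounded, the substitution $\xi=t/\sqrt n$ gives in the limit the Hermite equation $H''-tH'+lH=0$. Let $h_1>\dots>h_l$ be the roots of its polynomial solution, so that $h_a=-h_{l+1-a}$. Then $\lambda_a(D^mr)=-\frac12+\frac{h_a+o(1)}{2\sqrt n}$ for $a\le l$. Since $h_j+h_k=h_j-h_{j-1}<0$, inequality \eqref{eq:test} fails for large $n$.
\end{proof}

Conjecture 2.5 of \cite{lr} predicts that, for $i\ge j+k-1$, both $l=\max(j,k)$ and $l=n+1-\max(j,k)$ give valid tuples. Theorem \ref{thm:sharp} disproves the first prediction whenever $j,k\ge2$. Here is an explicit instance.

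\begin{counterexample}
The tuple $(3,2,2,2)$ is invalid in degree $11$.
\end{counterexample}
\begin{proof}
Take $r=x^2(x+1)^9$ and $m=4$ in \eqref{eq:test}. With $u=x+1$ we have $D^4r=144u^5(55u^2-70u+21)$. Hence $\lambda_2(D^4r)=-(20+\sqrt{70})/55<-\frac12$.
\end{proof}

The second prediction is correct.

\begin{proposition}
If $j+k-1\le i\le n$, then $(i,n+1-\max(j,k),j,k)$ is valid in degree $n$.
\end{proposition}
\begin{proof}
Assume $j\ge k$. Raise the top $j-1$ roots of $p\boxplus r$ to $+\infty$ and the others to $\lambda_j(p\boxplus r)$. Separately, lower the bottom $j-1$ roots of $r$ to $-\infty$ and the others to $\lambda_{n+1-j}(r)$. Monotonicity and Lemma \ref{lem:limit} give the following two inequalities, which we add:
\[
\lambda_{j+k-1}(p\boxplus q\boxplus r)\le\lambda_j(p\boxplus r)+\lambda_k(D^{j-1}q),\qquad
\lambda_{n+1-j}(r)+\lambda_k(D^{j-1}q)\le\lambda_k(q\boxplus r).\qedhere
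\]
\end{proof}

Conjecture 2.4 of \cite{lr} states that $(I,J,K)$ is a Horn triple whenever $(I,L,J,K)$ is valid. This is false.

\begin{counterexample}
Let $n=4$, $I=L=J=\{3,4\}$, and $K=\{1,3\}$. Then $(I,L,J,K)$ is valid, but $(I,J,K)$ is not a Horn triple.
\end{counterexample}
\begin{proof}
Shift $p,q,r$ so that the roots of each sum to $0$. Then $\lambda_L(r)\le0\le\lambda_K(q\boxplus r)$. Since $\lambda(x^n)\prec\lambda(q)$ and convolution preserves majorization \cite[Corollary 1.8]{lr}, we also have $\lambda_I(p\boxplus q\boxplus r)\le\lambda_J(p\boxplus r)$. This proves validity. For $A=-B=\diag(1,1,-1,-1)$, the matrix inequality would read $0\le-2$.
\end{proof}

\section{A Multivariate Counterexample}

For a real stable polynomial $p$, let $\Ab(p)$ be the set of real points $a$ such that $p(a+v)\ne0$ whenever $v$ has strictly positive entries. For polynomials of multidegree at most $\gamma$, let $p\boxplus q=\sum_{0\le\mu\le\gamma}\partial^\mu p\cdot(\partial^{\gamma-\mu}q)(0)$. Conjecture 3.5 of \cite{lr} proposes that Theorem \ref{thm:lr} extends to real stable $p,q,r$ in the form:
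\[
\Ab(p\boxplus q\boxplus r)+\Ab(r)\supseteq\Ab(p\boxplus r)+\Ab(q\boxplus r).
\]

\begin{counterexample}
The inclusion fails for $\gamma=(2,2)$, $p=xy^2$, $q=x^2y$, and $r=xy(x+y+1)$.
\end{counterexample}
\begin{proof}
All three polynomials are products of real stable linear factors. Up to positive constants:
\[
p\boxplus r=y(2x+y+1),\qquad q\boxplus r=x(x+2y+1),\qquad p\boxplus q\boxplus r=2x+2y+1.
\]
So the right side contains $(-\frac12,0)+(0,-\frac12)$. Since $\Ab(r)$ is the nonnegative quadrant, the left side is the half-plane $x+y\ge-\frac12$.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:proof}

\subsection{Pinching}

The idea of replacing two roots by a double root, while holding one root of a convolution fixed, comes from \cite{mss} and \cite[\S4]{lr}. The version below applies to roots of any index. It also lets us confine each root to its own interval.

\begin{lemma}\label{lem:pinch}
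Let $f,g$ be real-rooted of degree at most $n$, with $1\le j\le\deg f$ and $1\le i\le\deg g$. Let $\Omega$ be a product of $n$ compact intervals, and write $u_a=\prod_t(x-a_t)$ for $a\in\Omega$. For every $a\in\Omega$ there is $b\in\Omega$ such that
\[
\lambda_j(u_b\boxplus f)=\lambda_j(u_a\boxplus f),\qquad\lambda_i(u_b\boxplus g)\ge\lambda_i(u_a\boxplus g),
\]
and all coordinates of $b$ that are interior to their intervals are equal.
\end{lemma}
\begin{proof}
The last condition on $b$ is closed. By approximation and compactness, we may therefore assume that $f$ and $g$ have simple roots. Then so do all convolutions below.

Put $z=\lambda_j(u_a\boxplus f)$. Among the points $b\in\Omega$ with $\lambda_j(u_b\boxplus f)=z$, consider those which maximize $\lambda_i(u_b\boxplus g)$, and choose one with the fewest interior coordinates. Suppose it has two interior coordinates $\alpha>\beta$, and write $u_b=(x-\alpha)(x-\beta)w$. By monotonicity and continuity, there is $\mu\in[\beta,\alpha]$ with $\lambda_j((x-\mu)^2w\boxplus f)=z$. For $t\ge0$ define:
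\[
v_t=(1-t)(x-\mu)^2+t(x-\alpha)(x-\beta).
\]
This monic quadratic is real-rooted, since $v_t(\mu)\le0$.

The value $(v_tw\boxplus f)(z)$ is affine in $t$ and vanishes at $t=0$ and $t=1$. So $z$ is a root for every $t\ge0$. The roots are simple and continuous in $t$, so $z$ is always the $j$th root. The same argument shows that if $\phi(t)=\lambda_i(v_tw\boxplus g)$ takes some value twice, then it is constant. Thus $\phi$ is constant or strictly monotone.

For $t$ near $1$ the roots of $v_t$ remain in their intervals. Hence $\phi$ has a local maximum at $1$, and so it is constant. Since $v_0\ne v_1$, the roots of $v_t$ do not both stay bounded as $t\to\infty$. Increase $t$ from $1$ until one of them first reaches an endpoint of its interval. This gives a maximizer with fewer interior coordinates, a contradiction.
\end{proof}

It follows that derivatives are extremal among all convolutions.

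\begin{proposition}\label{prop:reduce}
Let $p,f,g$ be real-rooted, with $\deg p=\deg f=n$ and $1\le j\le i\le\deg g\le n$. There are integers $0\le s<j$ and $m\ge0$ such that $i-s\le\deg g-m$ and:
\[
\lambda_i(p\boxplus g)-\lambda_j(p\boxplus f)\le\lambda_{i-s}(D^mg)-\lambda_{j-s}(D^mf).
\]
\end{proposition}
\begin{proof}
First let $\deg g=n$. Apply Lemma \ref{lem:pinch} to the roots of $p$ with $\Omega=[-T,T]^n$. The resulting polynomial has at most one distinct root other than $\pm T$. Let $T\to\infty$ along a sequence for which its roots converge. Say $s$ of them tend to $+\infty$, and $n-m$ of them to a common finite limit $c$. By Lemma \ref{lem:limit}(1):
\[
c+\lambda_{j-s}(D^mf)=\lambda_j(p\boxplus f),\qquad c+\lambda_{i-s}(D^mg)\ge\lambda_i(p\boxplus g).
\]
The right sides are finite, which forces $s<j$ and $i-s\le n-m$. Subtracting gives the claim.

In general, apply this case to $g_T=(1+x/T)^{n-\deg g}g$, and let $T\to\infty$ along a sequence for which $(s,m)$ is constant. We have $p\boxplus g_T\to p\boxplus g$ with roots bounded above, so $\lambda_i(p\boxplus g_T)\to\lambda_i(p\boxplus g)$. By Lemma \ref{lem:limit}(2), $\lambda_{i-s}(D^mg_T)\to\lambda_{i-s}(D^mg)$. The inequality passes to the limit. In particular the last limit is finite, so $i-s\le\deg g-m$.
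\end{proof}

\subsection{Derivatives}

We need two facts about derivatives. The first is a shifted form of monotonicity.

\begin{lemma}\label{lem:shift}
Let $F,G$ be real-rooted of degree $M$, let $e\ge0$, and suppose $\lambda_a(F)\ge\lambda_{a+e}(G)$ for $1\le a\le M-e$. Then $\lambda_a(D^tF)\ge\lambda_{a+e}(D^tG)$ for $1\le a\le M-e-t$.
\end{lemma}
\begin{proof}
Let $H$ have roots $\lambda_1(F),\dots,\lambda_{M-e}(F)$. For large $T$ we have $\lambda(G)\le\lambda((x-T)^eH)$ and $\lambda((x+T)^eH)\le\lambda(F)$. Monotonicity and Lemma \ref{lem:limit}(2) give $\lambda_{a+e}(D^tG)\le\lambda_a(D^tH)\le\lambda_a(D^tF)$.
\end{proof}

The second is a classical symmetry of Jacobi polynomials. For $0\le l,m\le N$ define:
\[
W_m^{l,N}=D^{N-m}\big[x^{N-l}(x+1)^l\big].
\]
This polynomial has degree $m$, and its roots lie in $[-1,0]$.

\begin{lemma}\label{lem:jacobi}
For $1\le a\le\min(l,N-m)$:
\[
\lambda_a\big(D^m[x^l(x+1)^{N-l}]\big)=\begin{cases}0&\text{if }a\le l-m,\\ \lambda_{a+m-l}(W_m^{l,N})&\text{otherwise.}\end{cases}
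\]
\end{lemma}
\begin{proof}
Two applications of the Leibniz rule give:
\[
\frac{D^m[x^l(x+1)^{N-l}]}{m!}=\sum_b\binom lb\binom{N-l}{m-b}x^{l-b}(x+1)^{N-l-m+b}=x^{l-m}(x+1)^{N-l-m}\,\frac{W_m^{l,N}}{(N-m)!}.
\]
So the two lists of roots differ only by $|l-m|$ copies of $0$ at the start and by copies of $-1$ at the end.
\end{proof}

We can now prove the main theorem for derivatives. The case $j=k=1$ is Schur's theorem.

\begin{proposition}\label{prop:deriv}
Let $r$ be real-rooted of degree $n$. Let $j,k\ge1$ and $m,m'\ge0$, and suppose $i:=j+k-1\le n-m-m'$. Then:
\[
\lambda_i(D^{m+m'}r)+\lambda_i(r)\le\lambda_j(D^mr)+\lambda_k(D^{m'}r).
\]
\end{proposition}
\begin{proof}
Put $M=m+m'$. If $m<k$, then Rolle's theorem gives $\lambda_j(D^mr)\ge\lambda_{j+m}(r)\ge\lambda_i(r)$ and $\lambda_k(D^{m'}r)\ge\lambda_i(D^Mr)$, and we are done. The case $m'<j$ is symmetric. So assume $m\ge k$ and $m'\ge j$, which gives $M>i$. Define two numbers in $[0,1]$:
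\[
\theta=-\lambda_{m+1-k}(W_m^{i,M}),\qquad\theta'=-\lambda_{m'+1-j}(W_{m'}^{i,M}).
\]
By Lemma \ref{lem:jacobi}, $-\theta$ is the $j$th root of $D^m[x^i(x+1)^{M-i}]$. This polynomial equals $\pm W_{m'}^{i,M}(-1-x)$, whose $j$th root is $-1+\theta'$. Hence $\theta+\theta'=1$.

Shift $r$ so that $\lambda_i(r)=0$, and put $y=\lambda_i(D^Mr)\le0$ and $z=\lambda_j(D^mr)$. We will show:
\begin{equation}\label{eq:bridge}
z\ge\theta y.
\end{equation}
Exchanging $(j,m)$ with $(k,m')$ then gives $\lambda_k(D^{m'}r)\ge\theta'y$, and the sum of the two bounds is the proposition. Since $\theta y\le0$, we may assume $z<0$.

\emph{Reduction to two distinct roots.} Apply Lemma \ref{lem:pinch} to the roots of $r$, with the polynomials $x^{n-m}$ and $x^{n-M}$ and with $\Omega=[0,T]^i\times[-T,0]^{n-i}$. We obtain $r_T$, which has at least $i$ nonnegative roots and at most one distinct root outside $\{-T,0,T\}$. By Rolle's theorem, for $m\le t\le M$:
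\[
y\le\lambda_i(D^Mr_T)\le\lambda_j(D^tr_T)\le\lambda_j(D^mr_T)=z.
\]
Let $T\to\infty$ along a sequence for which the roots of $r_T$ converge, and let $s$ and $f$ be as in Lemma \ref{lem:limit}. Part (3) of that lemma gives $N:=\deg f>M$. Part (2) then gives:
\[
z=\lambda_{j-s}(D^mf),\qquad y\le y':=\lambda_{i-s}(D^Mf)\le z<0.
\]
In particular $1\le j-s\le i-s\le N-M$. The polynomial $f$ has at most one distinct nonzero root, and it has a negative root because $z<0$. So $f=x^l(x+c)^{N-l}$ with $c>0$. It also has at least $i-s$ nonnegative roots, so $e:=l-(i-s)\ge0$. It suffices to prove $z\ge\theta y'$. This is invariant under scaling, so we take $c=1$.

\emph{The case of two distinct roots.} Since $z$ and $y'$ are nonzero, Lemma \ref{lem:jacobi} gives $m+1-k-e\ge1$ and:
\[
z=\lambda_{m+1-k-e}(W_m^{l,N}),\qquad y'=\lambda_{M-e}(W_M^{l,N}).
\]
Let $F=W_M^{l,N}$ and $G=x^{M-i}(x-y')^i$. The top $M-e$ roots of $F$ are at least $y'$, and $F$ vanishes at $0$ to order at least $M-l\ge M-i-e$. Hence $\lambda_a(F)\ge\lambda_{a+e}(G)$ for $1\le a\le M-e$. Now $D^{m'}F=W_m^{l,N}$, and the roots of $D^{m'}G$ are those of $W_m^{i,M}$ multiplied by $|y'|$. By Lemma \ref{lem:shift}:
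\[
z=\lambda_{m+1-k-e}(D^{m'}F)\ge\lambda_{m+1-k}(D^{m'}G)=\theta y'.
\]
This proves \eqref{eq:bridge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $i=j+k-1$. Proposition \ref{prop:reduce}, with $f=r$ and $g=q\boxplus r$, gives $s<j$ and $m$ such that $i-s\le n-m$ and:
\[
\lambda_i(p\boxplus q\boxplus r)-\lambda_j(p\boxplus r)\le\lambda_{i-s}(q\boxplus D^mr)-\lambda_{j-s}(D^mr).
\]
Since $k\le i-s$, we can apply it again to $q$, with $f=r$ and $g=D^mr$. This gives $s'<k$ and $m'$ such that $i':=i-s-s'\le n-m-m'$ and:
\[
\lambda_{i-s}(q\boxplus D^mr)-\lambda_k(q\boxplus r)\le\lambda_{i'}(D^{m+m'}r)-\lambda_{k-s'}(D^{m'}r).
\]
Note that $i'=(j-s)+(k-s')-1$. Adding the two inequalities and using Proposition \ref{prop:deriv}, we obtain:
\[
\lambda_i(p\boxplus q\boxplus r)-\lambda_j(p\boxplus r)-\lambda_k(q\boxplus r)\le-\lambda_{i'}(r)\le-\lambda_i(r).\qedhere
\]
\end{proof}

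\section{Proofs for Sums of Roots}\label{sect:sums}

\subsection{Laguerre--P\'olya Operators}

We use Coulson's integral formula \cite{coulson}. For a real polynomial $f$, let $\|f\|$ be the sum of $|\re\zeta|$ over its complex roots $\zeta$. If $f,g$ are real and monic of the same degree, then:
\begin{equation}\label{eq:coulson}
\|f\|-\|g\|=\frac1\pi\int_\R\log\left|\frac{f(\ii y)}{g(\ii y)}\right|dy.
\end{equation}
This follows factor by factor from $\int_\R\log(1+c^2/y^2)\,dy=2\pi|c|$.

\begin{proof}[Proof of Theorem \ref{thm:lp}]
The two vectors have the same sum, so we compare $\sigma_d$ for $1\le d<n$. By continuity we may take $\varphi(D)$ and $\psi(D)$ to be finite products of operators $1-\alpha D$. The difference of the two sides telescopes over pairs of factors, one from each product. So it suffices to prove $\sigma_d(S)+\sigma_d(r)\le\sigma_d(P)+\sigma_d(Q)$ for every real-rooted $r$, where:
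\[
P=(1-\alpha D)r,\qquad Q=(1-\beta D)r,\qquad S=(1-\alpha D)(1-\beta D)r.
\]
By continuity and symmetry, assume that $r$ is monic with simple roots, that $\alpha>\beta$, and that $\alpha\beta\ne0$.

The function $r/r'$ increases from $-\infty$ to $+\infty$ on each of the $n$ intervals cut out by the roots of $r'$. So the roots $a_t$ of $P$ and $b_t$ of $Q$ satisfy $a_1>b_1>a_2>\dots>b_n$. Let $E=\bigcup_t[b_t,a_t]$. Expanding gives $PQ-Sr=\alpha\beta(r'^2-rr'')$ and $P'Q-PQ'=(\alpha-\beta)(r'^2-rr'')$. Therefore:
\[
\frac{Sr}{PQ}=1-\kappa\chi,\qquad\kappa=\frac{\alpha\beta}{\alpha-\beta},\qquad\chi(z)=\frac{P'}{P}(z)-\frac{Q'}{Q}(z)=\int_E\frac{du}{(z-u)^2}.
\]
(This is a case of the differential Fay identity for the KP hierarchy.) There is a point $x_0\in(a_{d+1},b_d)$ with $\kappa\chi(x_0)\le1$. Indeed, if $\kappa<0$ then any point works. If $\kappa>0$ then $0\notin[\beta,\alpha]$, so the interval contains a root of $r$, where $\kappa\chi=1$. Shift so that $x_0=0$.

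Now reflect the negative part of $E$, and set $\chi^*(z)=\int_E(z-|u|)^{-2}du$. Since
\[
\frac1{(\ii y-u)^2}=\frac{u^2-y^2+2\ii uy}{(u^2+y^2)^2},
\]
on the imaginary axis we have $\re\chi^*=\re\chi$ and $|\im\chi^*|\ge|\im\chi|$. So $|1-\kappa\chi|\le|1-\kappa\chi^*|$ there.

The rational function $1-\kappa\chi^*$ has no poles with $\re z<0$. It has no zeros there either: off the real axis $\im\chi^*\ne0$, and on the negative axis $0<\chi^*<\chi(0)$. Since $1-\kappa\chi^*=1+O(z^{-2})$, its zeros and its poles have the same sum. Two applications of \eqref{eq:coulson} now give:
\[
\|Sr\|-\|PQ\|\le\frac1\pi\int_\R\log|1-\kappa\chi^*(\ii y)|\,dy=0.
\]
The roots of $Sr$ and of $PQ$ have the same sum. So the sum of the positive roots of $Sr$ is at most that of $PQ$. The former is at least $\sigma_d(S)+\sigma_d(r)$, and the latter equals $\sigma_d(P)+\sigma_d(Q)$.
\end{proof}

\subsection{Large Degree}

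Let $a,b,c$ be bounded, self-adjoint, freely independent elements of a von Neumann algebra with a faithful normal tracial state $\tau$. We use three known facts.
\begin{enumerate}
\item[(F1)] If the root distributions of $p_n$ and $q_n$ have uniformly bounded supports and converge weakly, then those of $p_n\boxplus q_n$ converge to the free convolution of the limits \cite{marcus,ap}.
\item[(F2)] Let $\delta$ be the derivation on noncommutative polynomials with $\delta a=a\otimes1-1\otimes a$ and $\delta b=\delta c=0$. Then $(\tau\otimes\tau)\circ\delta=0$ \cite{voiculescu}.
\item[(F3)] For self-adjoint $X\in W^*(a,b)$ there is an analytic self-map $\omega$ of the upper half-plane, with $\omega(z)\sim z$ at infinity, such that $\tau(w(z-X-c)^{-1})=\tau(w(\omega(z)-X)^{-1})$ for all $w\in W^*(a,b)$ \cite{biane}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Fix $\rho\in(0,1)$ and let $F(Y)=\min_x[\rho x+\tau((Y-x)_+)]$. If $\rho=d/n$ and $Y$ has the root distribution of $f$, then $F(Y)=\sigma_d(f)/n$. By (F1), compactness, and continuity in $\rho$, it suffices to prove:
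\[
F(a+b+c)+F(c)\le F(a+c)+F(b+c).
\]
For $\eta>0$, define $h$ by $h(0)=0$ and $h'(u)=\frac12+\frac1\pi\arctan(u/\eta)$. For $s,t\ge0$ put $Y=sa+tb+c$ and $F_\eta(s,t)=\min_x[\rho x+\tau(h(Y-x))]$. This function is smooth, and it tends to $F(Y)$ as $\eta\to0$. So it suffices to show $\partial_s\partial_tF_\eta\le0$ for $s,t>0$.

Write $R_z=(z-Y)^{-1}$, $G=\tau(R_z)$, $G_a=\tau(aR_z)$, and $G_b=\tau(bR_z)$. Apply (F2) to the power series of $R_zbR_\zeta$, using $\delta R_z=s(R_za\otimes R_z-R_z\otimes aR_z)$. This gives $\tau(aR_zbR_\zeta)\,\tau(R_z-R_\zeta)=\tau(a(R_z-R_\zeta))\,\tau(bR_zR_\zeta)$. By the resolvent identity and analytic continuation, for all nonreal $z,\zeta$:
\begin{equation}\label{eq:resolvent}
\tau(aR_zbR_\zeta)\,\tau(R_zR_\zeta)=\tau(aR_zR_\zeta)\,\tau(bR_zR_\zeta).
\end{equation}
Let $\nu$ be the complex measure on $\R^2$ with $\int f(u)g(v)\,d\nu=\tau(af(Y)bg(Y))$. Let $z=x+\ii\eta$, where $x$ is the minimizer, so that $\pi h'(u-x)=\arg(z-u)$. Differentiating the minimum gives $\pi\,\partial_s\partial_tF_\eta=M_Y(z)$, where:
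\begin{equation}\label{eq:M}
M_Y(z)=\int\frac{\arg(z-u)-\arg(z-v)}{u-v}\,d\nu(u,v)+\frac{\im G_a(z)\,\im G_b(z)}{\im G(z)}.
\end{equation}
The first term is $\im\int_{\ii\infty}^z\tau(aR_\zeta bR_\zeta)\,d\zeta$, which by \eqref{eq:resolvent} equals $-\im\int_{\ii\infty}^zG_a'G_b'/G'\,d\zeta$. Put $X=sa+tb$. By (F3), the functions $G,G_a,G_b$ for $Y$ are those for $X$ composed with $\omega$. Hence $M_Y(z)=M_X(\omega(z))$.

It remains to show $M_X\le0$ on the upper half-plane, so now let $Y=X$. Since $tb=X-sa$, the measure $t\nu$ is a real measure on the diagonal minus $s$ times the positive symmetric measure defined by $\tau(af(X)ag(X))$. So $\nu$ is real, symmetric, and nonpositive off the diagonal. By \eqref{eq:resolvent} with $\zeta=\bar z$, the second term of \eqref{eq:M} is $-\im z\cdot\tau(aR_zbR_{\bar z})$. Let $\vartheta$ be the angle at $z$ of the triangle with vertices $u,v,z$, so that $|u-v|\im z=|z-u||z-v|\sin\vartheta$. On the diagonal the kernels of the two terms cancel, and we are left with:
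\[
M_X(z)=\int_{u\ne v}\frac{\vartheta-\sin\vartheta\cos\vartheta}{|u-v|}\,d\nu(u,v)\le0.\qedhere
\]
\end{proof}

\subsection{The Heat Flow}

For $I\subset[n]$, let $\ell(I)$ count the pairs $u\in I$, $v\notin I$ with $u>v$. We use the solution of Horn's problem by Klyachko and Knutson--Tao, in the form of \cite[Theorems 1 and 5]{fulton}. There is a finite list of Horn triples $(I,J,K)$, each with $\ell(I)=\ell(J)+\ell(K)$, whose inequalities together with the trace identity characterize the possible spectra of $A$, $B$, and $A+B$. If one of these inequalities is an equality, then $A$ and $B$ have a common invariant subspace $V$. On $V$, the eigenvalues of $A+B$, $A$, and $B$ are those indexed by $I$, $J$, and $K$. (The Schubert conditions defining $V$ bound these eigenvalues one by one, so equality of traces forces equality in each bound.)

\begin{proof}[Proof of Theorem \ref{thm:heat}]
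By continuity, assume that $r$ has simple roots. Then $\lambda(t):=\lambda(e^{-tD^2/2}r)$ has distinct entries for all $t\ge0$. The heat equation gives $\dot\lambda_u=\sum_{v\ne u}(\lambda_u-\lambda_v)^{-1}$. Differentiating again gives the classical Calogero--Moser equations $\ddot\lambda_u=-2\sum_{v\ne u}(\lambda_u-\lambda_v)^{-3}$. For each triple on the list, we must show that
\[
\Delta(a,b)=\lambda_J(a)+\lambda_K(b)-\lambda_I(0)-\lambda_I(a+b)
\]
is nonnegative for $a,b\ge0$.

If $I=J=K$, then $\ell(I)=0$, and Theorem \ref{thm:lp} applies. For every other triple, $\Delta>0$ when $ab=0$. Indeed, taking $A=0$ or $B=0$ shows that $\lambda_I\le\lambda_J$ and $\lambda_I\le\lambda_K$ on decreasing vectors. On strictly decreasing vectors, both can be equalities only if $I=J=K$.

Suppose that $\Delta$ vanishes somewhere for one of these other triples. Choose the triple and the zero $(a,b)$ with $a+b$ minimal. Then $a,b>0$, and all inequalities on the list hold at $(a+t,b-t)$ for $-a\le t\le b$. So there are matrices $A,B$ with the required spectra at $(a,b)$, and a subspace $V$ as above.

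On $\mathrm{Hom}(V^\perp,V)$, define self-adjoint operators $\mathcal AZ=AZ-ZA$ and $\mathcal BZ=BZ-ZB$. The eigenvalues of $\mathcal A$ are $\lambda_u(a)-\lambda_v(a)$ for $u\in J$ and $v\notin J$, and similarly for $\mathcal B$ and $\mathcal A+\mathcal B$. So these three operators are invertible, with $\ell(J)$, $\ell(K)$, and $\ell(I)$ negative eigenvalues.

Consider the Hermitian form $\mathcal A\oplus\mathcal B$. On $\{(Z,Z)\}$ it restricts to $\mathcal A+\mathcal B$, which has the same negative index as the whole form. It is therefore positive definite on the complement $\{(\mathcal A^{-1}Z,-\mathcal B^{-1}Z)\}$, which is orthogonal to that subspace for the form. This says that $\mathcal A^{-1}+\mathcal B^{-1}$ is positive definite. So each ordered eigenvalue of $\mathcal A^{-1}$ exceeds the corresponding one of $-\mathcal B^{-1}$, and:
\[
\frac{d^2}{dt^2}\Delta(a+t,b-t)\Big|_{t=0}=-2\tr\mathcal A^{-3}-2\tr\mathcal B^{-3}<0.
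\]
This is impossible, since $t=0$ is an interior minimum.
\end{proof}

\section*{Conclusion}

Theorem \ref{thm:main} extends submodularity from the largest root to all roots. By Theorem \ref{thm:sharp}, it implies every inequality $(i,l,j,k)$ that is valid in all degrees.

Conjecture \ref{conj:horn} remains open for $2\le|I|\le n-2$. Pinching works because prescribing one root of a convolution is a linear condition on the polynomial, and prescribing a sum of roots is not. The natural next step is to remove the error term from Theorem \ref{thm:asymp}. We do not know how to do this even for $n=4$ and $d=2$.

\end{document}
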